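\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\CPF}{\mathrm{CPF}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetric faces of generalized cluster complexes]
{Symmetric faces of generalized cluster complexes\\[.1in] and parking spaces}
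\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite irreducible root system, we count the faces of the
generalized cluster complex that have a given parabolic type and are
fixed by a given power of the Fomin--Reading rotation. The formula and
its proof are uniform, and they extend to the action of the Coxeter
group on cluster parking functions. We deduce a cyclic sieving
phenomenon for the faces of each parabolic type, and hence of each
dimension.

As applications, we prove Josuat-Verg\`es's dihedral sieving conjecture
for the symmetric groups, and its rotational part for all finite
irreducible Coxeter groups. The method also proves the intermediate
form of the parking conjecture of Armstrong, Reiner, and Rhoades.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sections~\ref{sec:gcc}--\ref{sec:proof-csp} of this paper concern the
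generalized cluster complex $\Delta^m(\Phi)$ of S.~Fomin and
N.~Reading~\cite{FR}, together with the rotation $R_m$ that enters its
definition. The face numbers of this complex were computed type by type
in \cite[Theorem~8.5]{FR}. T.~Douvropoulos and M.~Josuat-Verg\`es
\cite{DJV1,DJV2} refined them by parabolic type and gave a uniform proof.
We determine the whole action of $R_m$ on the faces of each type: the
number of faces fixed by $R_m^j$ is expressed through characteristic
polynomials of arrangements in eigenspaces of elements of the Coxeter
group. The formulas just cited are the case $j=0$. For other~$j$,
partial results had been obtained case by case by S.-P.~Eu and
T.-S.~Fu~\cite{EF} and by L.~Pouillart~\cite{Pou}.

The remaining part (Sections~\ref{sec:euler}--\ref{sec:parking}) contains
applications to parking spaces. We compute the equivariant Euler
characteristic of the complex of cluster parking functions. In type~$A$
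we identify its homology, with the full dihedral action, with the
diagonal coinvariants up to a sign, as conjectured in~\cite{JV}. We also
prove the intermediate parking conjecture of \cite{ARR,Rho1}, whose
weakest form was still open in types $E_7$ and~$E_8$.

The proof of the main formula has two ingredients. By lifting a vector
field through the Lyashko--Looijenga map, we count symmetric
factorizations of a Coxeter element with B\'ezout's theorem. The answer
is a polynomial in the number of factors. A transfer-matrix argument then
shows that a value of this polynomial at a negative rational number
counts the symmetric faces, up to sign. Besides standard facts on Coxeter
groups and noncrossing partitions, we rely on a theorem of
D.~Bessis~\cite{Bes}, recalled as Theorem~\ref{th:bessis}.

Section~\ref{sec:gcc} sets up notation. The main results,
Theorems~\ref{th:main} and~\ref{th:csp}, are stated in
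Section~\ref{sec:faces} and illustrated in Section~\ref{sec:examples}.
Sections~\ref{sec:LL} and~\ref{sec:fields} develop the geometric tools,
and the two theorems are proved in Sections~\ref{sec:proof-main}
and~\ref{sec:proof-csp}. Section~\ref{sec:euler} can be read directly
after Section~\ref{sec:faces}, while Section~\ref{sec:parking} depends
on Sections~\ref{sec:LL}--\ref{sec:fields}.

\section{Generalized cluster complexes}
\label{sec:gcc}

Let $\Phi$ be a finite irreducible root system of rank $n\ge2$, not
necessarily crystallographic, with Coxeter group~$W$, Coxeter number~$h$,
and exponents $e_1,\dots,e_n$. Let $V$ be the complexified reflection
representation. We fix $m\ge1$ and write
\[
D=mh+2,\qquad \ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta),\qquad
\omega=\ee(-1/D).
\]
The fixed space of a linear map $g$ is denoted by~$V^g$.

For a subspace $U\subset V$, let $\A_U$ be the arrangement cut out on $U$
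by the reflecting hyperplanes not containing~$U$. Let $U^\circ$ be its
complement and $\chi_U(t)$ its characteristic polynomial. These
polynomials are determined by
\begin{equation}
\label{eq:chi}
\sum_Y\chi_Y(t)=t^{\dim U},
\end{equation}
where $Y$ runs over the intersections of hyperplanes of~$\A_U$, including
$U$ itself. A \emph{flat} is an intersection $X$ of reflecting
hyperplanes; it is \emph{the flat of} each point of~$X^\circ$. Let $N_X$
be the stabilizer of $X$ in $W$ modulo its pointwise stabilizer. This
group acts freely on~$X^\circ$.

The reflection length $\ell(w)$ is the dimension of $\Mov(w)=(w-1)V$. A
product is \emph{reduced} if its length is the sum of the lengths of the
factors. In that case its moved space is the direct sum of theirs.

Let $T_0$ and $T_1$ be the sets of simple reflections indexed by the parts
$I_+$ and $I_-$ of the bipartition of the Coxeter diagram. Let $c_0,c_1$
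be their products, and put $c=c_1c_0$ and $\tau(w)=cwc^{-1}$. The set
$\NC$ of \emph{noncrossing partitions} consists of those $w$ for which
$w\cdot(w^{-1}c)$ is reduced. We call a sequence of elements of $W$
\emph{admissible} if its product is reduced and lies in~$\NC$.
Subsequences of admissible sequences are admissible. Since
\begin{equation}
\label{eq:cycle}
c=a\,a'\,b\quad\Longleftrightarrow\quad c=\tau(a')\,a\,(a'ba'^{-1}),
\end{equation}
the pair $(a,a')$ is admissible if and only if $(\tau a',a)$ is.

Define sets $T_i$ of commuting reflections, for $i\in\ZZ$, by
$T_{i+2}=\tau(T_i)$. By Steinberg~\cite{Ste}, $T_{i+h}=T_i$, and
$T_1,\dots,T_h$ partition the set of reflections. If $h$ is even, then
$c^{h/2}$ is the longest element~$w_\circ$. Let $C_i\subset\NC$ be the set
of products of subsets of~$T_i$. The next lemma expresses the uniqueness
of rising chains in the EL-labeling of C.~A.~Athanasiadis, T.~Brady, and
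C.~Watt.

\begin{lemma}[\cite{ABW}]
\label{lem:EL}
Every element of $\NC$ has a unique reduced factorization
$a_1a_2\cdots a_h$ with $a_i\in C_i$.
\end{lemma}

The vertices of $\Delta^m(\Phi)$ are the negative simple roots and the
colored positive roots $\alpha^k$, $1\le k\le m$. We arrange them in
columns $0,\dots,D-1$. The negative simple roots indexed by $I_+$ and
$I_-$ form columns $0$ and $D-1$, respectively. If the reflection in
$\alpha$ lies in $T_i$, $1\le i\le h$, then $\alpha^k$ goes to column
$i+(m-k)h$. Thus column $i$ is a copy of~$T_i$. A set $F$ of vertices is
encoded by the products $a_i\in C_i$ of its reflections in each column.
We extend this sequence to all $i\in\ZZ$ by $a_{i+D}=\tau(a_i)\in C_{i+D}$.

\begin{theorem}[{\cite{BW,Tz}; see \cite[Sections 2.3 and 4.1]{JV}}]
\label{th:model}
The set $F$ is a face of $\Delta^m(\Phi)$ if and only if
$(a_{D-1},\dots,a_1,a_0)$ is admissible. The rotation $R_m$ replaces
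$(a_i)_{i\in\ZZ}$ by $(a_{i+h})_{i\in\ZZ}$.
\end{theorem}

For a face $F$, put $\underline F=(a_{D-1}\cdots a_0)^{-1}c$. The flat
$V^{\underline F}$ has dimension~$|F|$. Its $W$-orbit is the
\emph{parabolic type} of~$F$ \cite{DJV1}, and we denote its pointwise
stabilizer by~$W_F$. A \emph{cluster parking function} \cite{DJV3} is a
pair $(F,wW_F)$ with $w\in W$; its \emph{flat} is $wV^{\underline F}$.
These pairs are the simplices of a complex $\CPF^m(\Phi)$ on which $W$
acts by left multiplication. The faces of $(F,wW_F)$ are the pairs
$(F',wW_{F'})$ with $F'\subset F$.

Put $A=a_{h-1}\cdots a_0$. By \eqref{eq:cycle},
$\underline{R_mF}=A\underline FA^{-1}$, so we can set
\begin{equation}
\label{eq:lift}
\RR(F,wW_F)=(R_mF,\;wA^{-1}W_{R_mF}).
\end{equation}
If $F'$ is obtained from $F$ by deleting a vertex, then the corresponding
element $A'$ either equals $A$ or satisfies
$A'^{-1}A=\underline{F'}\,\underline F^{-1}\in W_{F'}$. Hence $\RR$ is a
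simplicial automorphism commuting with~$W$. Such lifts of $R_m$ were
introduced in \cite[Theorem~1.2]{JV}; they are unique up to the center
of~$W$.

\section{Symmetric face numbers}
\label{sec:faces}

Throughout, a face is called fixed by an automorphism if it is fixed as
a set. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $X$ be a flat, $w\in W$, $j\in\ZZ$, and $U=X\cap V^{\omega^jw}$.
The number of cluster parking functions with flat $X$ that are fixed by
$w\RR^j$ equals
\begin{equation}
\label{eq:main}
(-1)^{\dim U}\chi_U(-mh-1)
\end{equation}
if $U$ meets $X^\circ$, and is zero otherwise. The vertices of each of
these simplices fall into exactly $\dim U$ orbits under $w\RR^j$.
\end{theorem}

Theorem~\ref{th:main} is proved in Section~\ref{sec:proof-main}.

\begin{corollary}
\label{cor:faces}
The number of faces of $\Delta^m(\Phi)$ of type $X$ fixed by $R_m^j$ is
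\begin{equation}
\label{eq:faces}
\frac1{|N_X|}\sum_{w}(-1)^{\dim U_w}\chi_{U_w}(-mh-1).
\end{equation}
Here $U_w$ is the fixed space of $\omega^jw$ in $X$, and the sum is over
those $w\in N_X$ for which $U_w$ meets~$X^\circ$.
\end{corollary}

\begin{proof}
The cluster parking functions with flat $X$ lying over a face $F$ of type
$X$ form a free $N_X$-orbit. The map $\RR$ preserves flats. So each member
of this orbit is fixed by $w\RR^j$ for exactly one $w\in N_X$ if
$R_m^jF=F$, and for none otherwise.
\end{proof}

For $j=0$, only $w=1$ contributes, and \eqref{eq:faces} becomes the formula
$(-1)^{\dim X}\chi_X(-mh-1)/|N_X|$ of \cite[Corollary~7.3]{DJV1}, proved
uniformly in~\cite{DJV2}. Summing it over the types of dimension~$k$ gives
the face number $f_k(\Phi,m)$ of \cite[Theorem~8.5]{FR}.

We next show that \eqref{eq:main} factors, and that all the numbers
\eqref{eq:faces} are values of one polynomial. Let $\Der_X$ be the module
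of polynomial vector fields on $X$ tangent to the hyperplanes of~$\A_X$.
By a theorem of P.~Orlik and H.~Terao~\cite{OT2}, it is free over
$\CC[X]$. The degrees $b_1,\dots,b_{\dim X}$ of the coefficients in a
homogeneous basis are the \emph{Orlik--Solomon exponents} of~$X$. Choose
an $N_X$-stable graded subspace $G=\bigoplus_bG_b$ spanned by such a
basis, and set
\begin{equation}
\label{eq:fq}
\psi_w(q)=\frac{\prod_b\det(1-q^{mh+1+b}\,w\,|\,G_b)}{\det(1-qw\,|\,X^*)},
\qquad
f_X(q)=\frac1{|N_X|}\sum_{w\in N_X}\psi_w(q).
\end{equation}
A linear map $g$ acts on vector fields by
$(g\vartheta)(v)=g\vartheta(g^{-1}v)$. In particular, scalars
preserve~$G$.

\begin{theorem}
\label{th:csp}
Let $X$ be any flat.
\begin{enumerate}
\item[(i)] If $U$ meets $X^\circ$ in Theorem~\ref{th:main}, then
\eqref{eq:main} equals $\prod_b(mh+1+b)$, where $b$ runs over the degrees
of a homogeneous basis of the fixed space of $\omega^jw$ in~$G$.
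\item[(ii)] The function $f_X(q)$ is a polynomial with nonnegative integer
coefficients. For every $j$, the number of faces of $\Delta^m(\Phi)$ of
type $X$ fixed by $R_m^j$ equals $f_X(\ee(j/D))$.
\end{enumerate}
\end{theorem}

The proof appears in Section~\ref{sec:proof-csp}. Part~(ii) is a cyclic
sieving phenomenon in the sense of~\cite{RSW}, for the group $\ZZ/D\ZZ$.
The sum of the $f_X(q)$ over the types of dimension $k$ is therefore a
uniformly defined $q$-analogue of $f_k(\Phi,m)$ that exhibits cyclic
sieving.

Eu and Fu~\cite{EF} found sieving polynomials for the $k$-element faces
in types $A_n$, $B_n$, $D_n$, and $I_2(a)$, working with explicit models.
Pouillart~\cite{Pou} obtained sieving by parabolic type, case by case,
under the assumption that $N_X$ acts on $X$ as a reflection group.
Theorem~\ref{th:csp} needs no such assumption.

\begin{remark}
Our proof of Theorem~\ref{th:main} does not use the classification of root
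systems. Theorem~\ref{th:bessis} below rests on the enumeration of reduced
reflection factorizations of~$c$, for which a uniform proof is
available~\cite{CD}. The freeness theorem of~\cite{OT2} was proved with
the classification, and we use it only for Theorem~\ref{th:csp}.
\end{remark}

\section{Examples}
\label{sec:examples}

\begin{example}[\emph{Maximal simplices}]
For $X=V$, we can take $G$ to be spanned by the gradients of the basic
invariants. Molien's formula then gives the usual $q$-Fuss--Catalan number
\[
f_V(q)=\prod_{i}\frac{1-q^{mh+e_i+1}}{1-q^{e_i+1}} .
\]
\end{example}

\begin{example}[\emph{Type $A_3$, $m=1$}]
Let $X=V$. For $j=2$, the sum \eqref{eq:faces} runs over the eight
$3$-cycles. Each $U_w$ is a line, and we get $8\cdot6/24=2$. For $j=3$, it
runs over the three double transpositions. Each $U_w$ is a plane with four
lines, and we get $3\cdot6\cdot8/24=6$. These are the numbers of
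triangulations of a hexagon with threefold and with central symmetry.
\end{example}

\begin{example}[\emph{Type $D_8$}]
Let $X=\{(a,a,a,b,b,b,y,z)\}$. The group $N_X$ consists of the pairs of
signed permutations of $(a,b)$ and of $(y,z)$ with an even total number of
sign changes. It has order~$32$, and its reflections generate a subgroup
of order~$16$. Let $m$ be odd and $j=D/4$. Four elements $w$ contribute to
\eqref{eq:faces}, namely the pairs of quarter-turns. For each of them,
$\A_{U_w}$ consists of the six lines $ay(a^4-y^4)=0$. The number of fixed
faces of type $X$ is thus
\[
\tfrac4{32}(14m+2)(14m+6)=\tfrac12(7m+1)(7m+3).
\]
\end{example}

\section{Cyclic factorizations}
\label{sec:LL}

Let $f_1,\dots,f_n$ be homogeneous basic invariants, with $\deg f_n=h$.
They are coordinates on $V/W$. Scalars act on $V/W$ through their action
on~$V$. For $x\in V/W$ and $u\in\CC$, let $x+u$ be the point obtained by
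adding $u$ to the last coordinate. The discriminant
$\delta=\prod_{\alpha>0}\alpha^2$ is, up to a constant, monic of degree $n$
in~$f_n$. Let $\lambda(x)$ be the multiset of roots of
$u\mapsto\delta(x+u)$. This defines the \emph{Lyashko--Looijenga map}
\[
\lambda:V/W\to\Sym^n\CC\cong\CC^n,\qquad \lambda(zx)=z^h\lambda(x).
\]

Fix $v_0\in V^\circ$ with $cv_0=\ee(1/h)v_0$, scaled so that its image in
$V/W$ is $(0,\dots,0,1)$. For real $\theta$ and sufficiently large
$\varrho$, let $v^\infty_x(\theta)$ be the preimage of
$x+\varrho\,\ee(\theta)$ closest to $\varrho^{1/h}\ee(\theta/h)v_0$. It
depends continuously on $\theta$ and, locally, on~$x$. For real $s$,
\begin{equation}
\label{eq:base}
v^\infty_x(\theta+1)=c\,v^\infty_x(\theta),\qquad
v^\infty_{\ee(s)x}(\theta+hs)=\ee(s)\,v^\infty_x(\theta).
\end{equation}

A loop $\gamma$ in $\CC\setminus\lambda(x)$ based at $\varrho\,\ee(\theta)$
gives a loop $x+\gamma$ in $V^\circ/W$. Its lift starting at
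$v^\infty_x(\theta)$ ends at $wv^\infty_x(\theta)$ for a unique $w\in W$,
the \emph{monodromy} of~$\gamma$. Monodromy is multiplicative when loops
are composed from left to right, and the large counterclockwise circle has
monodromy~$c$. The monodromy of a given loop is locally constant in~$x$.
A \emph{lasso} around a point follows a simple path toward it, circles it
counterclockwise, and returns along the same path.

\begin{theorem}[{Bessis \cite[Sections 5 and 7]{Bes}; see also \cite{Dou2}}]
\label{th:bessis}
{\ }
\begin{enumerate}
\item[(i)] The map $\lambda$ is a finite morphism. It is unramified over
the multisets with distinct entries.
\item[(ii)] If $x$ is the image of a point with flat $X$, then $0$ has
multiplicity $n-\dim X$ in $\lambda(x)$.
\item[(iii)] Let $\Lambda\in\Sym^n\CC$ have distinct entries
$u_1,\dots,u_k$ with multiplicities $n_1,\dots,n_k$. Choose noncrossing
lassos around $u_1,\dots,u_k$ whose product is the large circle. Taking
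their monodromies is a bijection from $\lambda^{-1}(\Lambda)$ onto the set
of factorizations $c=w_1\cdots w_k$ with $\ell(w_i)=n_i$.
\end{enumerate}
\end{theorem}

In \cite{Bes}, part (iii) is stated for centered multisets and for one
system of lassos. The version above follows by translation and Hurwitz
moves. The use of this theorem to prove cyclic sieving for factorizations
is due to Douvropoulos~\cite{Dou1}.

Let $\mathcal S$ be the set of $x\in V/W$ such that all nonzero entries of
$\lambda(x)$ have modulus~$1$. For $x\in\mathcal S$, let $a_x(\theta)$ be
the monodromy, computed from $v_x^\infty(\theta)$, of the radial lasso
around~$\ee(\theta)$. If $\ee(\theta)\notin\lambda(x)$, then
$a_x(\theta)=1$. In that case we lift the whole radial segment from
$\varrho\,\ee(\theta)$ to~$0$, starting at $v^\infty_x(\theta)$. Its
endpoint is a preimage of $x$, which we denote by~$v_x(\theta)$.

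A \emph{cyclic factorization} is a function $a:\mathbb R\to\NC$, equal to
$1$ outside a discrete \emph{support}, such that
$a(\theta+1)=\tau a(\theta)$ and the values on a half-open unit interval,
read in decreasing order of~$\theta$, form an admissible sequence. By
\eqref{eq:cycle}, the choice of interval does not matter. We write
$a(\theta,\theta')$ for the product, in decreasing order, of the values on
the interval $(\theta,\theta')$.

\begin{lemma}
\label{lem:labels}
The map $x\mapsto a_x$ is a bijection from $\mathcal S$ onto the set of
cyclic factorizations. It has the following properties.
\begin{enumerate}
\item[(i)] If $x'=\ee(s)x$, then $a_{x'}(\theta+hs)=a_x(\theta)$ and
$v_{x'}(\theta+hs)=\ee(s)v_x(\theta)$.
\item[(ii)] If $\theta<\theta'$ lie outside the support, then
$v_x(\theta')=a_x(\theta,\theta')\,v_x(\theta)$. The flat of $v_x(\theta)$
is the fixed space of $a_x(\theta,\theta+1)^{-1}c$.
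\item[(iii)] Move the points of the support continuously and periodically,
keeping their order and their values. Allow points to merge at the end of
the motion, multiplying their values in decreasing order. Then $x$ moves
continuously.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $a_x(\theta+1)=\tau a_x(\theta)$ and part (i) follow from
\eqref{eq:base}. Take $\theta$ outside the support. Consider the lassos
that follow the large circle counterclockwise from angle $\theta$ and then
go radially to a nonzero entry. The large circle is the product of these
lassos, in decreasing order of angle, followed by the radial lasso
around~$0$. So Theorem~\ref{th:bessis}(iii) gives the bijection.

The last lasso has monodromy $b=a_x(\theta,\theta+1)^{-1}c$. This element
fixes $v_x(\theta)$, and $\ell(b)$ is the multiplicity of~$0$. By
Theorem~\ref{th:bessis}(ii), the flat of $v_x(\theta)$ is~$V^b$. Turning
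the radial segment counterclockwise past an entry amounts to prefixing it
with the lasso around that entry. This proves~(ii).

Finally, if $x'\in\mathcal S$ is close to $x$, then $a_x(\theta)$ is the
product of the values of $a_{x'}$ near~$\theta$, because monodromy is
locally constant. Along a motion as in (iii), every limit point therefore
has the expected cyclic factorization. Since $\mathcal S$ is compact and
$x\mapsto a_x$ is injective, (iii) follows.
\end{proof}

\section{Lifted vector fields}
\label{sec:fields}

Let $\hat\lambda:V\to\Sym^n\CC$ be the composite of $\lambda$ with the
quotient map. It is finite. It is unramified outside the hypersurface
$\mathcal B$ of multisets that have a repeated entry or a zero entry.

A holomorphic vector field on an open subset of $\Sym^n\CC$ that is tangent
to $\mathcal B$ lifts uniquely to a holomorphic field on the preimage.
Indeed, over a smooth point of $\mathcal B$ the map $\hat\lambda$ has the
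local form $(z_1,\dots,z_n)\mapsto(z_1^k,z_2,\dots,z_n)$, for which the
claim is clear. The remaining points have codimension at least~$2$, and
the lift extends across them. The lift is $W$-invariant. Since the fibers
of $\hat\lambda$ are finite, its flow fixes $v$ exactly when the original
flow fixes $\hat\lambda(v)$. Thus its zero set is the preimage of the
original zero set.

Let $v\in V$, and let $a$ range over the distinct entries of
$\hat\lambda(v)$, with multiplicities~$n_a$. Choose a local coordinate
$y_a$ on $\CC$ centered at each~$a$. Consider the field near
$\hat\lambda(v)$ that moves the entries close to $a$ along
$y_a\,\partial/\partial y_a$ and leaves the others at rest. It is tangent
to~$\mathcal B$. Let $\xi_a$ be its lift near~$v$.

\begin{lemma}
\label{lem:split}
The tangent space at $v$ decomposes as $\bigoplus_aV_a$, where the linear
part of $\xi_a$ is an automorphism of $V_a$ and vanishes on $V_b$ for
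$b\ne a$.
\end{lemma}

\begin{proof}
The fields $\xi_a$ commute and vanish at~$v$. The real flow of
$\sqrt{-1}\,\xi_a$ lifts a flow of period $2\pi$. Its time-$2\pi$ map is a
deck transformation near~$v$, so it has finite order. We obtain a
holomorphic action of a compact torus fixing~$v$. By Cartan's linearization
theorem, there are local coordinates in which all the $\xi_a$ are linear.

Let $V_a$ be the common zero set of the $\xi_b$ with $b\neq a$. It is a
linear subspace. It is also the local preimage of the submanifold on which
only the entries near $a$ vary, so $\dim V_a=n_a$. The field $\xi_a$
preserves $V_a$, and vanishes there only at~$v$. It follows that the sum of
the $V_a$ is direct, and its dimension is $\sum n_a=n$.
\end{proof}

For $M\ge0$, let $\Theta_M$ be $h$ times the lift of
$\sum_iu_i^{M+1}\partial/\partial u_i$, where $u_1,\dots,u_n$ are the
entries of the multiset. We regard $\Theta_M$ as a map $V\to V$. It is
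$W$-equivariant and homogeneous of degree $Mh+1$, hence polynomial, and it
vanishes only at the origin. The map $\Theta_0$ is the identity. (On $V/W$,
these fields are familiar as powers of the Euler field in the
Saito--Dubrovin Frobenius structure; see~\cite{Her}. We do not use this.)

Let $\mathcal P_M$ be the set of $v\in V$ such that every nonzero entry of
$\hat\lambda(v)$ is an $M$th root of unity.

\begin{proposition}
\label{prop:bezout}
Let $M\ge1$. The solutions of $\Theta_M(v)=v$ are the points of
$\mathcal P_M$, and they are all simple. If $U=X\cap V^{\zeta w}$, where
$X$ is a flat, $w\in W$, and $\zeta^{Mh}=1$, then
\[
|\mathcal P_M\cap U|=(Mh+1)^{\dim U},\qquad
|\mathcal P_M\cap U^\circ|=\chi_U(Mh+1).
\]
\end{proposition}

\begin{proof}
The field $\Theta_M-\Theta_0$ lifts $\sum\phi(u_i)\,\partial/\partial u_i$,
where $\phi(u)=h(u^{M+1}-u)$. Its zero set is therefore $\mathcal P_M$. Each
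zero $a$ of $\phi$ is simple, so there is a local coordinate $y_a$ with
$\phi\,\partial/\partial u=\phi'(a)\,y_a\,\partial/\partial y_a$. Near a
point of $\mathcal P_M$ we then have
$\Theta_M-\Theta_0=\sum_a\phi'(a)\xi_a$. By Lemma~\ref{lem:split}, the
linear part of this field is invertible.

The map $\Theta_M$ commutes with $W$ and with $\zeta$, so it preserves~$U$.
The system $\Theta_M(v)=v$ on $U$ still has only simple solutions. It has
none at infinity, because $\Theta_M$ vanishes only at~$0$. B\'ezout's
theorem gives the first formula. Every intersection of hyperplanes of
$\A_U$ has the form $X'\cap V^{\zeta w}$ for a flat~$X'$, so the second
formula follows from the first and~\eqref{eq:chi}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof-main}

\subsection{Faces as points}
By Theorem~\ref{th:model}, a face $F$ defines a cyclic factorization with
value $a_i$ at $i/D$ and value $1$ elsewhere. Let $x\in\mathcal S$ be the
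corresponding point. By Lemma~\ref{lem:labels}(ii), the rule
\[
(F,wW_F)\longmapsto w\,v_x\bigl(-\tfrac1{2D}\bigr)
\]
is a $W$-equivariant, flat-preserving bijection from the cluster parking
functions onto the set $\mathcal F\subset V$ of all preimages of such
points~$x$. By parts (i) and (ii) of the same lemma, $\omega x$ corresponds
to $R_mF$, and
\[
v_{\omega x}\bigl(-\tfrac1{2D}\bigr)
=\omega\,v_x\bigl(\tfrac hD-\tfrac1{2D}\bigr)
=\omega\,a_{h-1}\cdots a_0\,v_x\bigl(-\tfrac1{2D}\bigr).
\]
Comparing with \eqref{eq:lift}, we see that $\RR$ acts on $\mathcal F$ as
multiplication by~$\omega$.

We must therefore count $\mathcal F\cap U\cap X^\circ$. We may assume that
$U$ meets~$X^\circ$. Then $wX=X$ and $U\cap X^\circ=U^\circ$. Put
$\zeta=\omega^j$, and let $Z$ be the image of $U^\circ$ in~$V/W$.

The points of $X^\circ$ whose image in $V/W$ is fixed by $\zeta$ form the
disjoint union of the sets $X^\circ\cap V^{\zeta w'}$, $w'\in N_X$. These
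sets are closed in~$X^\circ$, connected or empty, and permuted by~$N_X$.
Hence $Z$ is a connected component of the set of $\zeta$-fixed points in
the image of~$X^\circ$. Moreover, all fibers of $U^\circ\to Z$ have the
same size~$\kappa$, the order of the centralizer of $w$ in~$N_X$.

\subsection{A twisted trace}
Let $d$ be the order of $\zeta$. Since $d$ divides $mh+2$, the number
$d_0=\gcd(d,h)$ is $1$ or~$2$. Put $p=d/d_0$, choose $r>0$ with
$rp\equiv1\bmod h/d_0$, and put $\sigma=\tau^r$. Let $\NC'$ be the set of
elements of $\NC$ fixed by $\tau^{h/d_0}$. On this set, $\sigma^p=\tau$.

By Lemma~\ref{lem:labels}(i), a point $x\in\mathcal S$ is fixed by $\zeta$
if and only if $a_x$ has period $h/d$. We have $h/d_0=p\cdot h/d$ and
$1/p\equiv r\bmod h/d$. So this condition is equivalent to
\begin{equation}
\label{eq:sym}
a_x(\theta)\in\NC'\quad\text{and}\quad
a_x(\theta+1/p)=\sigma a_x(\theta)\qquad\text{for all $\theta$.}
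\end{equation}

Let $\mathcal N$ be the $\mathbb Q$-algebra with basis $[a]$, $a\in\NC'$,
in which $[a][b]=[ab]$ if $(a,b)$ is admissible and $[a][b]=0$ otherwise.
It is associative and graded by~$\ell$, and $\tau$ acts on it by
automorphisms. Call $a\in\NC'$ \emph{good} if there is a point
$x(a)\in Z\cap\mathcal S$ whose cyclic factorization is supported on
$\frac1p\ZZ$ and has value $a$ at~$1/p$. Define a linear form on
$\mathcal N$ by $\tr[a]=1$ if $a$ is good, and $\tr[a]=0$ otherwise.

\begin{lemma}
\label{lem:trace}
{\ }
\begin{enumerate}
\item[(i)] Place $a_1,\dots,a_l\in\NC'$ at points
$0<\theta_1<\dots<\theta_l\le1/p$, and extend by \eqref{eq:sym}. Then
$\tr([a_l]\cdots[a_1])$ is $1$ if the resulting function is $a_x$ for some
$x\in Z\cap\mathcal S$, and is $0$ otherwise.
\item[(ii)] We have $\tr(yy')=\tr(\sigma(y')\,y)$ for all
$y,y'\in\mathcal N$.
\end{enumerate}
\end{lemma}

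\begin{proof}
The function in (i) is a cyclic factorization exactly when
$a=a_l\cdots a_1$ is reduced and $(\sigma^{p-1}a,\dots,\sigma a,a)$ is
admissible. In that case, slide each point of the support to the right
until it reaches $\frac1p\ZZ$, maintaining \eqref{eq:sym}. By
Lemma~\ref{lem:labels}(ii)--(iii), this gives a path of $\zeta$-fixed
points of $V/W$ along which the orbit of the flat is constant. Such a path
starts in $Z$ if and only if it ends in~$Z$. This proves~(i).

The set $Z$ is stable under scalars, so the condition in (i) is invariant
under translation of~$\theta$. Take $l=2$ and translate so that $a_1$
leaves the interval $(0,1/p]$ while $\sigma a_1$ enters it. We get
$\tr([a_2][a_1])=\tr([\sigma a_1][a_2])$, which proves~(ii).
\end{proof}

Let $\zz=\sum_{a\in\NC'}[a]$. As $\zz-1$ is nilpotent, the powers
$\zz^t=\sum_i\binom ti(\zz-1)^i$ are defined for all rational~$t$, and
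they depend polynomially on~$t$. If $t$ is a positive integer,
Lemma~\ref{lem:trace}(i) shows that $\tr(\zz^t)$ counts the points of
$Z\cap\mathcal S$ with support in $\frac1{tp}\ZZ$. Since $d$ divides $ph$,
Proposition~\ref{prop:bezout} applies with $M=tp$ and gives
\begin{equation}
\label{eq:zeta}
\kappa\,\tr(\zz^t)=\chi_U(tph+1).
\end{equation}
Both sides are polynomials, so \eqref{eq:zeta} holds for all rational~$t$.

\subsection{Signs}
Let $V'=V$ if $d_0=1$, and $V'=V^{-w_\circ}$ if $d_0=2$. For $a$ in the
centralizer of $c^{h/d_0}$, put $\rk a=\dim(\Mov(a)\cap V')$. On this
centralizer, $\rk$ is a class function and is additive over reduced
products.

The automorphism $\tau^{h/d_0}$ preserves each~$T_i$. For
$a\in C_i\cap\NC'$, the number $\rk a$ equals the number of
$\tau^{h/d_0}$-orbits among the reflections of~$a$. This is clear for
$d_0=1$. For $d_0=2$, it holds because $-w_\circ$ permutes the simple roots
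of $T_0$ and those of~$T_1$, and commutes with~$c$. By the uniqueness in
Lemma~\ref{lem:EL}, the factors of an element of $\NC'$ lie in~$\NC'$.
Hence $\rk a$ is the largest number of factors in a reduced factorization
of $a\in\NC'$ into nontrivial elements of~$\NC'$.

\begin{lemma}
\label{lem:rank}
If $a$ is good, then $\rk a=\dim U$.
\end{lemma}

\begin{proof}
We first show that $\rk a$ is the same for all good~$a$. If $d_0=1$, then
$p\rk a=\dim X$. Let $d_0=2$ and $x\in Z$. The scalar $-1$ fixes every point
$x+u$, and by \eqref{eq:base} it sends $v^\infty_x(\theta)$ to
$w_\circ v^\infty_x(\theta)$. Lifting a loop from this point in two ways
shows that all monodromies commute with~$w_\circ$. The value of $\rk$ on
the monodromy of a lasso around $0$ is therefore independent of the lasso.
It is locally constant on~$Z$, because the multiplicity of $0$ is constant
there. So it is constant on~$Z$. At $x(a)$ it equals $\rk c-p\rk a$.

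Good elements exist by \eqref{eq:zeta}. Let $k$ be their common rank. Then
$\tr((\zz-1)^i)$ is positive for $i=k$ and zero for $i>k$. Thus
$\tr(\zz^t)$ has degree $k$ in~$t$, and \eqref{eq:zeta} gives $k=\dim U$.
\end{proof}

\subsection{The transfer matrix}
Put $B_i=\sum_{a\in C_i\cap\NC'}[a]$. Then
\begin{equation}
\label{eq:B}
B_{i+h}=B_i,\qquad \tau B_i=B_{i+2},\qquad B_1B_2\cdots B_h=\zz=\tau\zz,
\end{equation}
the product formula being a restatement of Lemma~\ref{lem:EL}. Each $B_i$
is a product of commuting factors $1+[o]$ with $[o]^2=0$, where $o$ runs
over the products of the $\tau^{h/d_0}$-orbits in~$T_i$. Therefore
$B_i^{-1}=\sum_{a\in C_i\cap\NC'}(-1)^{\rk a}[a]$.

Let $L=D/p$. This integer is divisible by $d_0$, so
$L\equiv Lpr=Dr\equiv2r\bmod h$. Hence $\sigma C_i=C_{i+L}$. A cyclic
factorization satisfying \eqref{eq:sym} and supported on $\frac1D\ZZ$ thus
comes from a face if and only if its value $a_i$ at $i/D$ lies in $C_i$
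for $1\le i\le L$. By Lemmas~\ref{lem:trace}(i) and~\ref{lem:rank},
\begin{equation}
\label{eq:count}
\kappa\,\tr(B_L^{-1}\cdots B_1^{-1})
=(-1)^{\dim U}\,|\mathcal F\cap U^\circ|.
\end{equation}

\begin{lemma}
\label{lem:conj}
We have $\tr(B_L^{-1}\cdots B_1^{-1})=\tr(\zz^{-L/h})$.
\end{lemma}

\begin{proof}
We use an averaging argument, as in Hilbert's Theorem~90. For $i\ge0$, put
$Q_i=\zz^{-i/h}B_1\cdots B_i$. By \eqref{eq:B}, $Q_{i+h}=Q_i$, and
\[
B_1\cdots B_{2i}\,\zz=B_1\cdots B_{2i+h}=\zz\,B_1\cdots B_{2i}.
\]
So $Q_{2i}$ commutes with all powers of $\zz$, and
$Q_{2i}\,\tau^i(Q_l)=Q_{2i+l}$. The element
\[
y=\frac1h\sum_{i=0}^{h-1}Q_{2i}
\]
has constant term~$1$, so it is invertible. It commutes with $\zz$ and
satisfies $Q_{2r}\,\sigma(y)=y$. Since $Q_L=Q_{2r}$, we get
\[
B_L^{-1}\cdots B_1^{-1}=Q_L^{-1}\zz^{-L/h}=\sigma(y)\,y^{-1}\zz^{-L/h}.
\]
By Lemma~\ref{lem:trace}(ii), the trace of this element is
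$\tr(y^{-1}\zz^{-L/h}y)=\tr(\zz^{-L/h})$.
\end{proof}

At $t=-L/h$, the right-hand side of \eqref{eq:zeta} is
$\chi_U(1-D)=\chi_U(-mh-1)$. Together with \eqref{eq:count} and
Lemma~\ref{lem:conj}, this proves~\eqref{eq:main}.

It remains to count orbits. The vertices of a fixed simplex correspond to
those of the underlying face~$F$. These are the pairs $(i,t)$, with
$t\in T_i$ a factor of~$a_i$, modulo $(i,t)\sim(i+D,\tau t)$. Passing to
orbits of $R_m^j$ adds the relation $(i,t)\sim(i+hD/d,t)$. As in
\eqref{eq:sym}, the two relations are together equivalent to
$(i,t)\sim(i+L,\sigma t)$ and $(i,t)\sim(i,\tau^{h/d_0}t)$. The number of
orbits is therefore $\rk a_1+\dots+\rk a_L$, which is $\dim U$ by
Lemma~\ref{lem:rank}. \qed

\section{Proof of Theorem~\ref{th:csp}}
\label{sec:proof-csp}

Let $\vartheta_1,\dots,\vartheta_k$ be a homogeneous basis of~$G$, where
$k=\dim X$. If $v\in X$ has flat~$Y$, then the localization of $\Der_X$ at
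$v$ consists of the fields tangent to the hyperplanes that contain~$Y$. It
includes the constant fields with values in~$Y$. It also includes the
linear field $\varepsilon_Y$ given by orthogonal projection onto
$X\cap Y^\perp$. Orthogonality refers to the invariant bilinear form, which
is nondegenerate on every flat. In particular, the vectors $\vartheta_i(v)$
span~$Y$.

If $v\ne0$, then $\Theta_m(v)$ is a nonzero vector of~$Y$. So the
polynomials $\langle\vartheta_i,\Theta_m\rangle\in\CC[X]$, of degrees
$mh+1+b_i$, have no common zero except the origin, and they form a regular
sequence. The Koszul complex shows that $\psi_w(q)$ is the graded trace of
$w$ on the quotient ring; cf.\ \cite{BR} for the case of invariants
of~$W$. Hence $f_X(q)$ is the Hilbert series of the $N_X$-invariants in a
finite-dimensional graded ring. This proves the first assertion of~(ii).

Now let $w\in W$ stabilize $X$, and put $\zeta=\omega^j$, $g=\zeta w$, and
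$U=X\cap V^g$. Choose the basis so that $g\vartheta_i=\epsilon_i\vartheta_i$,
and let $J=\{i:\epsilon_i=1\}$. Let $\eta_1,\dots,\eta_k$ be the eigenvalues
of $g$ on~$X$. The scalar $\zeta$ acts on $G_b$ by
$\zeta^{1-b}=\zeta^{-(mh+1+b)}$, so
\begin{equation}
\label{eq:psi}
\psi_w(\zeta^{-1}q)=\prod_{i=1}^k
\frac{1-\epsilon_i\,q^{mh+1+b_i}}{1-\eta_i^{-1}q}.
\end{equation}

\begin{lemma}
\label{lem:eigen}
If $U$ does not meet $X^\circ$, then $|J|>\dim U$. If $U$ meets $X^\circ$,
then the multisets $\{\epsilon_i\}$ and $\{\eta_i\}$ coincide and are stable
under complex conjugation, and $\chi_U(t)=\prod_{i\in J}(t-b_i)$.
\end{lemma}

\begin{proof}
Let $v\in U$ have flat $Y$; then $gY=Y$. If a field
$\sum\varphi_i\vartheta_i$ in the localization at $v$ is $g$-invariant, then
$g\varphi_i=\epsilon_i^{-1}\varphi_i$. So $\varphi_i$ vanishes on $U$ for
$i\notin J$. This applies to $\varepsilon_Y$ and to the constant fields with
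values in $Y\cap U$.

Suppose that $U$ does not meet $X^\circ$, and take $v\in U^\circ$. Then
$U\subset Y\ne X$. Let $\alpha$ be a linear form defining a hyperplane of
$\A_X$ that contains~$Y$. Consider the evaluation map
\[
\vartheta\longmapsto\bigl(\vartheta(v),\ (\vartheta(\alpha)/\alpha)(v)\bigr).
\]
It sends a constant field $u\in U$ to $(u,0)$, and $\varepsilon_Y$ to
$(0,1)$. These images lie in the span of the images of the $\vartheta_i$,
$i\in J$. Hence $|J|>\dim U$.

Suppose now that $U$ meets $X^\circ$. For $v\in U^\circ$, the vectors
$\vartheta_i(v)$ form an eigenbasis for $g$ on $X$, with
eigenvalues~$\epsilon_i$. So the two multisets coincide. The $\vartheta_i$
with $i\in J$ restrict to fields on $U$ that are tangent to $\A_U$ and form
a basis at each point of~$U^\circ$. Let $v$ instead be a generic point of a
hyperplane $H\in\A_U$, so that $Y\cap U=H$. Near~$v$, the constant fields in
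$H$ and the field $\varepsilon_Y|_U$ are combinations of these restrictions.
A basis of $H$ and $\varepsilon_Y|_U$ have a determinant that vanishes to
first order along~$H$. The determinant of the restrictions is therefore a
reduced equation of~$\A_U$. Saito's criterion and Terao's factorization
theorem \cite[Theorems 4.19 and 4.137]{OT1} give the formula for~$\chi_U$.

Finally, apply Lemma~\ref{lem:split} at $v\in U^\circ$, with $y_0=u$ and
$y_a=u/a-1$ for $a\ne0$. Then $g$ carries $V_a$ to $V_{\zeta^ha}$. If
$X\neq V$, the zero set of $\xi_0$ near $v$ is $X$, by
Theorem~\ref{th:bessis}(ii). In all cases, then,
$X=\bigoplus_{a\ne0}V_a$. In the notation of
Section~\ref{sec:proof-main}, $g$ permutes these summands in cycles of
length~$p$. The element $g^d=w^d$ fixes~$v$, so it acts trivially on~$X$.
Since $d$ divides $2p$, the eigenvalues of $g^p$ on $X$ are~$\pm1$. The
characteristic polynomial of $g$ on $X$ is thus a product of factors
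$t^p\pm1$, and it is real.
\end{proof}

Lemma~\ref{lem:eigen} gives part (i) of the theorem. Now let $q\to1$ in
\eqref{eq:psi}. If $U$ does not meet $X^\circ$, the numerator vanishes to
higher order than the denominator, and $\psi_w(\zeta^{-1})=0$. Otherwise,
\[
\psi_w(\zeta^{-1})=\prod_{i\in J}(mh+1+b_i)\prod_{\eta_i\ne1}(-\eta_i).
\]
The last product equals $1$, because the nonreal $\eta_i$ come in conjugate
pairs. Hence $f_X(\zeta^{-1})$ equals \eqref{eq:faces}, and part (ii)
follows from Corollary~\ref{cor:faces}. \qed

\section{Equivariant Euler characteristic}
\label{sec:euler}

The complex $\CPF^m(\Phi)$ is Cohen--Macaulay \cite{DJV3}, so its reduced
homology over $\CC$ is concentrated in degree $n-1$. Suppose that an
automorphism fixes a simplex and has $k$ orbits on its vertices. This
simplex contributes $(-1)^{k-1}$ to the alternating sum of the traces on
the reduced chain groups. By the Hopf trace formula, the trace on
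$\widetilde H_{n-1}$ is
\begin{equation}
\label{eq:hopf}
(-1)^n\sum_{\text{fixed simplices}}(-1)^{\text{number of orbits}},
\end{equation}
where the empty simplex is included.

\begin{theorem}
\label{th:homology}
The trace of $w\RR^j$ on $\widetilde H_{n-1}(\CPF^m(\Phi))$ equals
\[
(-1)^{n-k}(mh+1)^k,\qquad\text{where }k=\dim V^{\omega^jw}.
\]
\end{theorem}

\begin{proof}
Put $g=\omega^jw$. The flats $X$ for which $V^g$ meets $X^\circ$ correspond
bijectively, by $X\mapsto X\cap V^g$, to the intersections $Y$ of
hyperplanes of~$\A_{V^g}$. By Theorem~\ref{th:main}, the sum in
\eqref{eq:hopf} is $\sum_Y\chi_Y(-mh-1)$. Now apply~\eqref{eq:chi}.
\end{proof}

The case $j=0$ is in~\cite{DJV3}, and its average over $W$ is
\cite[Proposition~11.1]{FR}. The general case is the rotational part of the
conjecture of Josuat-Verg\`es. According to \cite[Section~1.3]{JV}, it had
been proved by Pouillart in types $A$ and~$B$.

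For the rest of this section, let $W=\mathfrak S_h$ with $h\ge3$, and let
$m=1$. A cluster parking function is then a dissection of a regular
$(h+2)$-gon in which each cell with $l+2$ sides is labeled by an
$l$-element set, these sets partitioning $\{1,\dots,h\}$; see
\cite{DJV3,JV}. The symmetry group $\mathrm{Dih}\subset O(2)$ of the polygon
acts on the labeled dissections. As $W$ has trivial center, $\RR$ is a
rotation by one step. Let $\Sigma$ be the character of $\mathrm{Dih}$ given
by the determinant times the sign of the permutation of the vertices.

Let $\DR_h$ be the ring of diagonal coinvariants, a module for
$GL_2\times\mathfrak S_h$. We write $\mathsf e_k,\mathsf h_k,\mathsf p_k$
for the usual symmetric functions. M.~Haiman's theorem~\cite{Hai} and the
specializations computed in~\cite{GH} give two facts about $\DR_h$.
First, the trace of $(\operatorname{diag}(q,q^{-1}),w)$ is
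\begin{equation}
\label{eq:t=1/q}
\det(w)\,q^{-nh/2}\,\frac{\det(1-q^{h+1}w\,|\,V)}{\det(1-qw\,|\,V)}.
\end{equation}
Second, the Frobenius characteristic at $\operatorname{diag}(q,1)$ is the
sum over Dyck paths of semilength $h$ of $q^{\mathrm{area}}\prod\mathsf e_k$,
with one factor for each maximal run of $k$ north steps. Let
$\mathcal D(z)$ be the generating function of these sums over $h\ge0$.
Splitting off the first run gives
\begin{equation}
\label{eq:t=1}
\mathcal D(z)=\sum_{k\ge0}\mathsf e_k\prod_{l=0}^{k-1}q^lz\,\mathcal D(q^lz).
\end{equation}

\begin{theorem}
\label{th:dihedral}
As modules for $\mathrm{Dih}\times\mathfrak S_h$,
\[
\widetilde H_{h-2}(\CPF^1(A_{h-1}))\otimes\Sigma\cong\DR_h.
\]
\end{theorem}

An isomorphism of this form is \cite[Conjecture~1.3]{JV}.

\begin{proof}[Proof for rotations]
The eigenvalues $\mu$ of $w$ are stable under inversion, so the quotient in
\eqref{eq:t=1/q} is $\prod_\mu(1-q^{h+1}\mu^{-1})/(1-q\mu)$. Let
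$q\to\zeta=\omega^j$. A factor tends to $h+1$ if $\zeta\mu=1$, and to
$-(\zeta\mu)^{-1}$ otherwise. So \eqref{eq:t=1/q} tends to the trace in
Theorem~\ref{th:homology} multiplied by
$\zeta^{-n(h+2)/2}=(-1)^{nj}=\Sigma(\RR^j)$.
\end{proof}

\begin{proof}[Proof for reflections]
Fix a reflection $s\in\mathrm{Dih}$. View the sum in \eqref{eq:hopf} for
$(s,w)$ as a class function of~$w$, and let $S_h$ be its Frobenius
characteristic. Then $S_h$ is a sum over the $s$-symmetric dissections. Each
orbit of diagonals contributes a factor~$-1$. A cell with $l+2$ sides
contributes $\mathsf h_l$ if it is fixed, and an exchanged pair of such
cells contributes the plethysm $\mathsf p_2[\mathsf h_l]$. We compute
$\sum S_hz^h$ separately for each kind of axis.

For a variable $Q$, put
\[
H_0=\sum_{k\ge0}\mathsf h_{2k}Q^k,\qquad
H_1=\sum_{k\ge0}\mathsf h_{2k+1}Q^k,\qquad
K=\sum_{k\ge0}\mathsf p_2[\mathsf h_k]Q^k,
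\]
and define $E_0,E_1$ in the same way from the~$\mathsf e_k$. The product
formulas for the generating functions of $\mathsf h_k$ and $\mathsf e_k$ give
\begin{equation}
\label{eq:HE}
K=H_0^2-QH_1^2,\qquad E_0=H_0/K,\qquad E_1=H_1/K.
\end{equation}

Let $Y$ count what can lie beyond an exchanged pair of sides: either they
are boundary edges, or they are diagonals bounding two mirror-image
dissections. Thus $Y=1-\sum_{k\ge1}\mathsf p_2[\mathsf h_k]z^{2k}Y^{k+1}$.
From now on set $Q=z^2Y$. Then $YK=1$, and $Q$ is the unique power series in
$z$ without constant term such that $QK(Q)=z^2$.

Unless the axis is itself a diagonal of the dissection, it passes through a
chain of fixed cells separated by perpendicular diagonals. A fixed cell with
two, one, or no sides crossing the axis has total weight $H_0-1$, $zYH_1$,
or $Y(H_0-1)$, respectively, counting what lies beyond its other sides.
Summing over chains, we obtain the following series, according as the axis
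contains $0$, $1$, or $2$ vertices of the polygon:
\begin{equation}
\label{eq:axes}
1-\frac1{H_0},\qquad \frac{zYH_1}{H_0},\qquad
Y(H_0-1)-\frac{(zYH_1)^2}{H_0}+(Y-1)=\frac1{H_0}-1 .
\end{equation}
The term $Y-1$ accounts for the dissections that contain the axis.

On the other hand, $s$ is conjugate in $GL_2$ to
$\operatorname{diag}(-1,1)$. Set $q=-1$ and write $\mathrm i=\sqrt{-1}$,
$\mathcal D_\pm=\mathcal D(\pm\mathrm iz)$, and
$P=z^2\mathcal D_+\mathcal D_-$. Then \eqref{eq:t=1} reads
\[
\mathcal D_\pm=\frac{E_0(P)}{1\mp\mathrm izE_1(P)}.
\]
Multiplying these two equations gives $P(1+z^2E_1^2)=z^2E_0^2$. By
\eqref{eq:HE}, this means $PK(P)=z^2$. Hence $P=Q$, and
\[
\mathcal D_+=\frac{Q\,(1+\mathrm izE_1)}{z^2E_0}
=\frac1{H_0}+\mathrm i\,\frac{zYH_1}{H_0}.
\]
Let $d_h$ be the coefficient of $z^h$ in $\mathcal D(z)$. Comparison with
\eqref{eq:axes} shows that $(-1)^{h-1}S_h$ equals
\[
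(-1)^{h/2}d_h,\qquad(-1)^{(h-1)/2}d_h,\qquad-(-1)^{h/2}d_h
\]
in the three cases. In each case this is $\Sigma(s)\,d_h$. In view of
\eqref{eq:hopf}, the two characters agree at every~$(s,w)$.
\end{proof}

\begin{remark}
It is suggested in \cite{JV} that Theorem~\ref{th:dihedral} has analogues
for other $W$ and for $m>1$. In that generality we have determined the
character only on rotations.
\end{remark}

\section{Noncrossing parking functions}
\label{sec:parking}

Let $M\ge1$. For $b\in\NC$, let $W_b$ be the pointwise stabilizer of~$V^b$.
An \emph{$M$-noncrossing parking function} \cite{ARR,Rho1} consists of a
reduced factorization $c=w_0w_1\cdots w_M$ and a coset $wW_{w_0}$. The group
$W$ acts on the coset. A generator of $\ZZ/Mh\ZZ$ acts by
\begin{equation}
\label{eq:park}
(wW_{w_0};w_0,\dots,w_M)\longmapsto
(wt^{-1}W_{tw_0t^{-1}};\,tw_0t^{-1},t,w_1,\dots,w_{M-1}),
\end{equation}
where $t=\tau(w_M)$.

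\begin{theorem}
\label{th:parking}
The map $\Theta_M$ is $W$-equivariant, homogeneous of degree $Mh+1$, and
vanishes only at the origin. It has $(Mh+1)^n$ fixed points, all simple.
There is a $W$-equivariant bijection from the $M$-noncrossing parking
functions onto these fixed points under which \eqref{eq:park} becomes
multiplication by $\zeta=\ee(-1/Mh)$.
\end{theorem}

\begin{proof}
Only the bijection was not established in Section~\ref{sec:fields}. Given a
factorization, let $x\in\mathcal S$ be the point with support in
$\frac1M\ZZ$ and $a_x(i/M)=w_{M+1-i}$ for $1\le i\le M$. Put
$\theta=1+\frac1{2M}$. By Lemma~\ref{lem:labels}(ii), the flat of
$v_x(\theta)$ is the fixed space of $\tau(w_1\cdots w_M)^{-1}c=w_0$. So
$(wW_{w_0};w_0,\dots,w_M)\mapsto wv_x(\theta)$ is a $W$-equivariant
bijection onto~$\mathcal P_M$. By Lemma~\ref{lem:labels}(i)--(ii), the point
$\zeta x$ corresponds to the factorization on the right of \eqref{eq:park},
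and
\[
v_{\zeta x}(\theta)=\zeta\,v_x(\theta+1/M)=\zeta\,t\,v_x(\theta).
\]
Thus $\zeta\,wv_x(\theta)=wt^{-1}v_{\zeta x}(\theta)$, as required.
\end{proof}

Theorem~\ref{th:parking} is the intermediate form of the Main Conjecture of
D.~Armstrong, V.~Reiner, and B.~Rhoades~\cite{ARR} for $M=1$, and of
Rhoades~\cite{Rho1} for general~$M$. It was known for the infinite families;
see~\cite{Rho2}. The weak form, which is the resulting character formula,
remained open for $M=1$ in types $E_7$ and~$E_8$ \cite[Section~5]{JV}. We
make no claim about the strong form, which concerns every equivariant
system of parameters of degree $Mh+1$.

\end{document}
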